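\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{light}}
\newtheorem*{thmB}{Theorem \ref{bold}}
\newtheorem*{thmC}{Theorem \ref{dich}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Prescribing the differentiability rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Westrick proved that having Kechris--Woodin rank at most $\alpha$ is a $\Pi_{2\alpha+1}$-complete property of computable functions. We determine exactly which sequences of ordinals occur as the ranks of a computable sequence of continuous functions, counting non-differentiability as the value $\infty$. We also prove a counterpart for continuous families indexed by a metrizable space. The bounds $\Pi_{2\alpha+1}$ alone are not sufficient, and we identify the sets of values for which they are. The same results hold for the Zalcwasser rank of Fourier series.
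\end{abstract}

\maketitle

\section{Introduction}

Kechris and Woodin \cite{KW} assigned to each differentiable $f\in C[0,1]$ a countable ordinal $|f|_{KW}\geq1$. We put $|f|_{KW}=\infty$ if $f$ is not differentiable, and write $\Omega=[1,\omega_1)\cup\{\infty\}$. Westrick \cite{W14} proved that for each recursive $\alpha>0$ the indices of computable functions of rank at most $\alpha$ form a $\Pi_{2\alpha+1}$-complete set. The case $\alpha=1$ is due to Cenzer and Remmel \cite{CR}.

Westrick's reduction controls one level: it decides whether the rank is at most $\alpha$ or equal to $\alpha+1$. Here we control all levels at once. Say that $F:X\to C[0,1]$ \emph{realizes} $\varphi:X\to\Omega$ if $|F(x)|_{KW}=\varphi(x)$ for all $x$. If $F$ is computable, then $\{\varphi\leq\alpha\}$ must be $\Pi_{2\alpha+1}$, uniformly in $\alpha$. If $F$ is continuous, these sets must be $\bP_{2\alpha+1}$. We call these conditions the \emph{level bounds}. The natural strengthening of Westrick's theorem would say that the level bounds are sufficient. This is true for $\varphi\leq\omega$ and false for $\varphi\leq\omega+1$. The exact condition is the following.

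\begin{thmA}
A function $\varphi:\omega\to[1,\ck)\cup\{\infty\}$ is realized by a computable sequence if and only if $\varphi=\sup_k\psi_k$, where the $\psi_k$ take values in the same set and ``$\psi_k(n)\leq\alpha$'' is $\Sigma_{2\alpha}$ uniformly in $k$, $n$ and $\alpha$.
\end{thmA}

Westrick's theorem follows from the case where $\varphi$ takes two values. That case already says more: the two outcomes can be taken to be ``rank exactly $\alpha$'' and ``not differentiable'' (Corollary \ref{pairs}).

For the topological version, call $\varphi:X\to\Omega$ \emph{coherent} if for every countable $\alpha\geq1$ there are $\bP_{2\beta}$ sets $C_{k,\beta}\subseteq\{\varphi>\beta\}$, for $k\in\omega$ and $1\leq\beta\leq\alpha$, such that
\[
\{\varphi>\alpha\}=\bigcup_k\ \bigcap_{1\leq\beta\leq\alpha}C_{k,\beta}.
\]
The level bounds give such a witness $k$ at each level separately. Coherence asks for one witness that serves at all levels up to $\alpha$.

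\begin{thmB}
A function from a metrizable space to $\Omega$ is realized by a continuous map if and only if it is coherent and is realized by a Borel map. If it takes only countably many values, coherence alone is necessary and sufficient.
\end{thmB}

\begin{thmC}
Let $R\subseteq\Omega$. The level bounds imply continuous realizability for all $R$-valued functions if and only if $R$ does not contain ordinals $\alpha_0<\alpha_1<\cdots$ together with an element $\rho>\sup_k\alpha_k$.
\end{thmC}

All three theorems also hold for the Zalcwasser rank $|f|_Z$, which Ajtai and Kechris \cite{AK} studied on the continuous functions with everywhere convergent Fourier series. In particular, ``$|f|_Z\leq\alpha$'' is $\Pi_{2\alpha+1}$-complete. Ki \cite{Ki} proved the boldface case $\alpha=1$, and we know of no earlier computation of the higher levels.

Completeness results for one level at a time are known for several other ranks. These include the Cantor--Bendixson rank \cite{CM,Lempp}, the Denjoy ranks \cite{W20}, the rank of well-founded trees \cite{GMS}, and the Lusin height \cite{KLS}. Our proof builds on \cite{W14}, from which we take the limsup rank, the passage from trees to sums of bumps, and the use of shrinking bump heights. We also take the idea that the children of a node should guess unique witnesses, in decreasing order of level. The lemma in \cite[\S4.3]{W14} treats finitely many statements. Our main new step treats infinitely many, with no largest level, by letting each guess enlarge the list of statements that remain to be guessed. To reach all recursive ordinals in one construction we work along a Harrison order, a standard device also used in \cite{GMS}. Lemma \ref{guided} is a form of jump inversion, in the spirit of the constructions in \cite{AshK}.

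Section \ref{prelim} fixes conventions. Section \ref{nec} proves that our conditions are necessary and that the level bounds do not suffice. Section \ref{suff} contains the constructions and the proofs of the main theorems.

\section{Preliminaries}\label{prelim}

\subsection{Ordinals and $\Sigma_\alpha$ statements}

We use the indexing of Ash and Knight \cite{AshK}. A $\Sigma_1$ statement says that a machine halts. A $\Pi_\alpha$ statement is the negation of a $\Sigma_\alpha$ statement. For $\alpha>1$, a $\Sigma_\alpha$ statement is a c.e.\ disjunction of $\Pi_\beta$ statements with $1\leq\beta<\alpha$. Products are ordinal products, so $2(\lambda+n)=\lambda+2n$ for limit $\lambda$.

Harrison \cite{Har} constructed a computable linear order $\mathcal H$ whose well-founded part has type $\ck$. Let $(\cL,\prec)$ be $\omega\cdot(1+\mathcal H)$. Its well-founded part has the same type, and successors, limits and the map $b\mapsto2b$ are computable in it. In any linear order we call the elements of the well-founded part \emph{standard} and identify them with ordinals. ``Uniformly in $\alpha$'' means uniformly in $\alpha$ as an element of $\cL$. This amounts to fixing a path through Kleene's $\mathcal O$.

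Codes for statements make sense at every level of $\cL$. For $b\succ1$, a $\Sigma_b$ code is an index for a c.e.\ set, of which we retain only the $\Pi_c$ codes with $1\preceq c\prec b$. Only codes of standard level have truth values. A partial computable function that produces codes of prescribed levels can be made total, by outputting an index that waits for it to converge.

All of this relativizes to an oracle $Y$, with $\omega_1^Y$ in place of $\ck$, and the order $\mathcal H$ can be computed uniformly from $Y$ (see \cite{HT}). A continuous function is given by a \emph{name}, that is, a rapidly converging sequence of rational polygonal functions. A name can be chosen as a Borel function of $f$.

\subsection{The two ranks}

We define both ranks together. The domain is $[0,1]$ for the Kechris--Woodin rank and $\T=\mathbb R/2\pi\mathbb Z$ for the Zalcwasser rank. An \emph{interval} is a nonempty closed interval or arc with rational endpoints; single points and the whole domain are allowed. Write $\Delta_f(p,q)=(f(q)-f(p))/(q-p)$, and let $S_nf$ be the $n$th partial sum of the Fourier series of $f$.

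\begin{definition}
An interval $K$ is an \emph{$N$-fault} of $f$ at $\eps$ if the following holds.
\begin{itemize}
\item For the Kechris--Woodin rank: $K=[p,q]\cap[r,s]$ for rationals $p<q$ and $r<s$ in $[0,1]$ with $q-p,\,s-r<1/N$ and $|\Delta_f(p,q)-\Delta_f(r,s)|>\eps$.
\item For the Zalcwasser rank: $K$ has length less than $1/N$, and there are $n>m>N$ with $|S_nf-S_mf|>\eps$ throughout $K$.
\end{itemize}
For closed $P$, let $P'$ be the set of $t\in P$ such that, for every $N$, some $N$-fault within distance $1/N$ of $t$ meets $P$. Let $P^\alpha_{f,\eps}$ be the $\alpha$th iterate of this operation, starting from the whole domain and taking intersections at limits. Let $|f|_\eps$ be the least $\alpha$ with $P^\alpha_{f,\eps}=\emptyset$, or $\infty$ if there is none. Put $|f|=\sup_{\eps>0}|f|_\eps$.
\end{definition}

These are the ranks of \cite{KW} and \cite{AK}. Using $\geq\eps$ in place of $>\eps$ gives the same rank, as one sees by halving $\eps$. We have $|f|_{KW}<\infty$ exactly when $f$ is differentiable \cite{KW}, and $|f|_Z<\infty$ exactly when the Fourier series of $f$ converges everywhere \cite{AK}. From now on $|f|$ denotes either rank, and ``realizes'' refers to that rank.

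The set $P'$ is closed. By compactness, for every interval $J$,
\begin{equation}\label{crit}
P'\cap J\neq\emptyset\iff\text{for all $N$, some $N$-fault within $1/N$ of $J$ meets $P$.}
\end{equation}

\subsection{A rank on trees}

For a tree $T\subseteq\omega^{<\omega}$, put $T^0=T$. Let $T^{\alpha+1}$ consist of the nodes with infinitely many extensions in $T^\alpha$, and take intersections at limits. Each $T^\alpha$ is a tree. Let $|T|$ be the least $\alpha$ with $T^\alpha=\emptyset$, or $\infty$ if there is none. This is a reformulation of the limsup rank of \cite{W14}, but we use only the definition just given.

Each step removes all leaves and no node of an infinite branch. So $|T|=\infty$ exactly when $T$ is ill-founded, and $|T|<\ck$ when $T$ is computable and well-founded.

\section{The level bounds are not the only restriction}\label{nec}

For the Kechris--Woodin rank, the first assertion below is due to Westrick \cite[\S3.2]{W14}.

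\begin{prop}\label{upper}
For $\alpha\geq1$ and rational $\eps>0$, the statement ``$|f|_\eps\leq\alpha$'' is $\Sigma_{2\alpha}$ relative to a name for $f$, uniformly. For every countable $\alpha\geq1$ it defines a $\bS_{2\alpha}$ set of functions. If $f$ is computable from $Y$, then $|f|_\eps<\omega_1^Y$ or $|f|_\eps=\infty$.
\end{prop}

\begin{proof}
Being an $N$-fault is a $\Sigma_1$ condition, and it is open in $f$. By \eqref{crit}, $P^{\alpha+1}\cap J\neq\emptyset$ if and only if
\[
\forall N\,\exists K\ \big(K\text{ is an $N$-fault within $1/N$ of $J$, and }P^\alpha\cap K\neq\emptyset\big).
\]
For $\alpha=0$ the last clause always holds. For limit $\lambda$, compactness shows that $P^\lambda$ meets $J$ if and only if every earlier $P^\alpha$ does. By effective transfinite recursion, ``$P^\alpha\cap J\neq\emptyset$'' is uniformly $\Pi_{2\alpha}$. The same induction gives the boldface statement.

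These equivalences also show that the sets $\{J:P^\alpha\cap J=\emptyset\}$ are the stages of a positive inductive definition that is arithmetical in $Y$. By Spector's theorem \cite{Sp}, everything generated by such a definition appears before stage $\omega_1^Y$.
\end{proof}

\begin{cor}\label{coh}
A function realized by a continuous map $F$ is coherent. A coherent function satisfies the level bounds.
\end{cor}

\begin{proof}
Take $C_{k,\beta}=\{x:|F(x)|_{1/(k+1)}>\beta\}$. The second assertion is immediate from the definition.
\end{proof}

\begin{prop}\label{counter}
Let $1\leq\alpha_0<\alpha_1<\cdots$ be countable ordinals with supremum $\lambda$, and let $\rho\in\Omega$ exceed $\lambda$. There is $\varphi:\omega^\omega\to\{\alpha_k:k\in\omega\}\cup\{\rho\}$ that satisfies the level bounds but is not realized by a continuous map. There is also $\varphi:\omega\to[1,\omega+1]$ that satisfies the lightface level bounds but is not realized by a computable sequence.
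\end{prop}

\begin{proof}
Let $\theta(f)=\alpha_k$ for the least $k$ with $|f|_{1/(k+1)}>\alpha_k$, and let $\theta(f)=\rho$ if there is no such $k$. In the first case $|f|>\theta(f)$. In the second, $|f|\leq\lambda<\theta(f)$. So $\theta(f)$ is never equal to $|f|$.

Let $F_x$ be the partial map on $\omega^\omega$ whose values are named by Turing functional number $x(0)$, using the rest of $x$ as an additional oracle. Every continuous map from $\omega^\omega$ to the function space is some $F_x$. The set $D$ of those $x$ for which $F_x(x)$ is defined is $\bP_2$, and $x\mapsto F_x(x)$ is continuous on $D$. Put $\varphi(x)=\theta(F_x(x))$ on $D$, and $\varphi(x)=\rho$ elsewhere. If $F_x$ is total, it fails to realize $\varphi$ at $x$.

The set $E_k=\{x\in D:|F_x(x)|_{1/(k+1)}>\alpha_k\}$ is $\bP_{2\alpha_k}$. For $\alpha<\rho$, the set $\{\varphi\leq\alpha\}$ is the union of the $E_k$ with $\alpha_k\leq\alpha$. This union is $\bP_{2\alpha}$ if $\alpha<\lambda$, and it is $\bS_\lambda$ otherwise. So the level bounds hold.

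For the lightface statement, take $\alpha_k=k+1$ and $\rho=\omega+1$, and let $F_n$ be the $n$th partial computable sequence of functions.
\end{proof}

\section{Realizing a prescribed rank}\label{suff}

Section \ref{weights} reduces the problem to building trees. Section \ref{demands} puts the given statements in a normal form, and Section \ref{core} turns them into trees. Section \ref{final} assembles these pieces.

\subsection{From weighted trees to functions}\label{weights}

A \emph{weight} is a map $w:\omega^{<\omega}\to[0,1]$ with $w(\tau)\leq w(\sigma)$ whenever $\tau\supseteq\sigma$. Weights carry the product topology. Put
\[
T_\eps(w)=\{\sigma:w(\sigma)>\eps\},\qquad |w|=\max\Big(1,\ \sup_{\eps>0}|T_\eps(w)|\Big).
\]
A tree is identified with its characteristic function.

\begin{lem}\label{merge}
From a sequence of weights $w_j$ one can compute a weight $w$ with $|w|=\sup_j|w_j|$.
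\end{lem}

\begin{proof}
Put $w(\emptyset)=1$ and $w(j\cat\sigma)=w_j(\sigma)/(j+1)$. For $\eps<1$, the tree $T_\eps(w)$ is a root carrying the trees $T_{(j+1)\eps}(w_j)$, only finitely many of which are nonempty. By induction on $\alpha\geq1$, the root lies in $T_\eps(w)^\alpha$ exactly when one of these trees has a nonempty $\alpha$th derivative.
\end{proof}

\begin{prop}\label{kwmap}
There is a computable, hence continuous, map $w\mapsto f_w\in C[0,1]$ with $|f_w|_{KW}=|w|$.
\end{prop}

\begin{proof}
Define intervals $I_\sigma=[a_\sigma,a_\sigma+l_\sigma]$ by $I_\emptyset=[0,1]$ and
\[
a_{\sigma\cat n}=a_\sigma+2^{-n-2}l_\sigma,\qquad l_{\sigma\cat n}=4^{-n-2}l_\sigma .
\]
The intervals $I_{\sigma\cat n}$ lie in the interior of the left half $J_\sigma$ of $I_\sigma$, and they converge to $a_\sigma$. Each $I_\sigma$ has a neighborhood that misses every $I_\tau$ with $\tau$ incomparable to $\sigma$. Only finitely many $l_\sigma$ exceed any given positive number.

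Let $p(t)=16(2t-1)^2(2-2t)^2$ on $[\frac12,1]$, and $p=0$ elsewhere. Then $p$ is $C^1$ and $0\leq p\leq p(\frac34)=1$. Let $M=\max|p'|$ and $p_\sigma(t)=l_\sigma\, p((t-a_\sigma)/l_\sigma)$. The $p_\sigma$ have disjoint supports, so $f=f_w=\sum_\sigma w(\sigma)p_\sigma$ is computable from $w$.

\emph{Lower bound.} Let $T=T_\eps(w)$. We show by induction that if $\sigma\in T^\alpha$, then $P^\alpha_{f,\eps}$ meets $J_\sigma$. The case $\alpha=0$ is trivial, and limits follow by compactness. For $\tau\in T$, the secants of $f$ over $J_\tau$ and over $[a_\tau,a_\tau+\frac34l_\tau]$ have slopes $0$ and $\frac43w(\tau)>\eps$. So $J_\tau$ is an $N$-fault when $l_\tau<1/N$. If $\sigma\in T^{\alpha+1}$, infinitely many such $J_\tau\subseteq J_\sigma$ meet $P^\alpha_{f,\eps}$, and \eqref{crit} applies. Thus $|f|_\eps\geq|T_\eps(w)|$.

\emph{Upper bound.} Suppose that $T=T_\delta(w)$ is well-founded, and put $g=\sum_{\sigma\in T}w(\sigma)p_\sigma$. Since $f-g$ is $M\delta$-Lipschitz, every fault of $f$ at $3M\delta$ is a fault of $g$ at $M\delta$. Hence $P^\alpha_{f,3M\delta}\subseteq Q^\alpha$, where $Q^\alpha=P^\alpha_{g,M\delta}$. We show that $Q^\alpha\subseteq A^\alpha$ for $\alpha\geq1$, where $A^\alpha=\{a_\sigma:\sigma\in T^\alpha\}$. We use the following observation.
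\begin{itemize}
\item[$(*)$] If every neighborhood of $t$ meets $I_\tau$ for infinitely many $\tau\in T^\alpha$, then $t\in A^{\alpha+1}$.
\end{itemize}
To see this, let $\sigma$ be the longest node of $T$ with $t\in I_\sigma$. Every neighborhood of $t$ meets $I_\tau$ for infinitely many extensions $\tau\in T^\alpha$ of $\sigma$, so $\sigma\in T^{\alpha+1}$. Since $t$ lies in no $I_{\sigma\cat n}$ with $\sigma\cat n\in T$, we must have $t=a_\sigma$.

By $(*)$, near each point outside $A^1$ the function $g$ is a finite sum of $C^1$ functions. The mean value theorem gives $Q^1\subseteq A^1$. Near $a_\sigma$ we have $|g(u)|\leq(u-a_\sigma)^2/l_\sigma$, so $g$ is differentiable everywhere.

Now assume $Q^\alpha\subseteq A^\alpha$ and let $t\notin A^{\alpha+1}$. By $(*)$, some neighborhood of $t$ contains no point of $Q^\alpha$ other than $t$. For large $N$, an $N$-fault within $1/N$ of $t$ that meets $Q^\alpha$ must therefore contain $t$. Both of its secant slopes are then close to $g'(t)$, which is impossible. So $t\notin Q^{\alpha+1}$. Limit stages follow because $\sigma\mapsto a_\sigma$ is injective. Thus $|f|_{3M\delta}\leq\max(1,|T_\delta(w)|)$. This inequality is trivial when $T_\delta(w)$ is ill-founded.
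\end{proof}

For Fourier series we replace the bumps by localized Fej\'er polynomials, the classical building blocks for non-uniform convergence \cite{Zyg}.

\begin{prop}\label{zmap}
There is a computable map $w\mapsto f_w\in C(\T)$ with $|f_w|_Z=|w|$.
\end{prop}

\begin{proof}
Given a nondegenerate arc $I$, an integer $N$ and a rational $0<\zeta\leq1$, we first compute a real trigonometric polynomial $g$, with all frequencies above $N$, such that:
\begin{enumerate}
\item $\|g\|_\infty\leq\zeta$;
\item for all $n$, $|S_ng|\leq3$ everywhere and $|S_ng|\leq\zeta$ outside $I$;
\item for some $n$, $|S_ng|>\frac12$ on a nondegenerate arc $J\subseteq I$.
\end{enumerate}
We may assume that $I$ is centered at $0$. Choose $r$ so that $h(t)=((1+\cos t)/2)^r$ is at most $\zeta/4$ outside $I$. Choose $m$ with $H=\sum_{j\leq m}1/j\geq4/\zeta$. Put $D=2r+1$, $v=m+N+1$, and
\[
Q(t)=\frac1H\sum_{j=1}^m\frac{\cos((v-j)Dt)-\cos((v+j)Dt)}{j}
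=\frac{2\sin(vDt)}H\sum_{j=1}^m\frac{\sin(jDt)}j .
\]
The last sum is bounded by $2$, so $g=hQ$ satisfies (1). The products of $h$ with the individual cosines in $Q$ occupy disjoint blocks of frequencies. The Fourier coefficients of $h$ are nonnegative and sum to $1$. So $S_ng$ is $h$ times a partial sum of $Q$, plus a part of one block, and $|S_ng|\leq2h+1/H$. This gives (2). Finally $S_{vD}g(0)=1$, which gives (3).

List $\omega^{<\omega}$ as $\sigma_0,\sigma_1,\dots$, with each node after its proper initial segments. Let $I_\emptyset=[0,1]\subseteq\T$. Recursively, obtain $g_k$ and $J_{\sigma_k}$ from the arc $I_{\sigma_k}$ with $\zeta=2^{-k}$, taking the frequencies of $g_k$ above those of $g_{k-1}$. Place the arcs $I_{\sigma\cat n}$ inside $J_\sigma$ in the proportions in which they lay inside $I_\sigma$ in the previous proof. Put $f=f_w=\sum_kw(\sigma_k)g_k$.

\emph{Lower bound.} If $\sigma_k\in T_\eps(w)$, then by (3) two partial sums of $f$ differ by more than $\eps/2$ throughout $J_{\sigma_k}$. So this arc is an $N$-fault at $\eps/2$ when $k$ is large. The induction in the previous proof gives $|f|_{\eps/2}\geq|T_\eps(w)|$.

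\emph{Upper bound.} Let $T=T_\delta(w)$ and $P^\alpha=P^\alpha_{f,7\delta}$. For large $n$, let $k=k(n)$ be the last index such that $g_k$ has a frequency at most $n$. Then
\[
|S_nf-f|\leq w(\sigma_k)|S_ng_k|+2^{1-k}.
\]
At a point $t$ this is at most $3\delta+2^{2-k}$, unless $\sigma_k\in T$ and $t\in I_{\sigma_k}$. So for large $N$, each point of an $N$-fault at $7\delta$ lies in some $I_{\sigma_k}$ with $\sigma_k\in T$ and $k\geq k(N)$. In particular $P^1\subseteq I_\emptyset$, and $P^1$ is empty if $T$ is.

We claim that if $\sigma\in T$ and $P^\alpha$ meets $I_\sigma$, then $\sigma\in T^\alpha$. Only the successor step needs proof. A point of $P^{\alpha+1}\cap I_\sigma$ is a limit of points $t_i\in P^\alpha\cap I_{\tau_i}$, with the $\tau_i\in T$ distinct. By induction $\tau_i\in T^\alpha$. Almost all $\tau_i$ extend $\sigma$, so $\sigma\in T^{\alpha+1}$. Taking $\sigma=\emptyset$ gives $|f|_{7\delta}\leq\max(1,|T_\delta(w)|)$.
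\end{proof}

\subsection{Statements with finitely many witnesses}\label{demands}

Let $(L,\prec)$ be a countable linear order with least element $0$, and fix an enumeration of it.

\begin{definition}
A \emph{system} over $L$ assigns a level $\ell(d)\in L$ to each natural number $d$, which we call a \emph{demand}. A demand of level $0$ comes with a set $W_d\subseteq\omega$ of \emph{witnesses}. A demand of positive level comes with demands $d[y,z]$ of strictly lower level, for $y,z\in\omega$.

By recursion on standard levels, a demand is \emph{true} if it has a witness, and $y$ is a witness for a demand $d$ of positive level if $d[y,z]$ is true for all $z$. The system is \emph{finitary} if every demand of standard level has only finitely many witnesses.
\end{definition}

A demand of level $\beta$ plays the role of a $\Sigma_{2\beta+1}$ statement.

\begin{lem}\label{nf}
There is a computable finitary system over $\cL$ with the following property. From $b\succ0$ and a $\Pi_{2b}$ code one can enumerate a set of demands of levels below $b$. If $b$ is standard, these demands are all true exactly when the coded statement is true.
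\end{lem}

\begin{proof}
First ignore finitariness, and let the demands of level $b$ be the $\Sigma_{2b+1}$ codes. At level $0$ the witnesses are the stages by which the machine has halted. For $b\succ0$, a $\Pi_c$ code with $c\preceq2b$ unwinds into a conjunction of $\Sigma_{2b'+1}$ codes with $b'\prec b$. So a $\Sigma_{2b+1}$ code unwinds into the form $\bigvee_y\bigwedge_zd[y,z]$. Let $y$ and $z$ include the stages at which the relevant codes are enumerated. Fill the unused disjuncts with a false demand of level $0$, and the unused conjuncts with a true one. Then $d[y,z]$ is total and computable, whether or not $b$ is standard.

Next we form a new system, with demands $d^+$ and $d^y$ of level $\ell(d)$. They will express ``$d$ is true'' and ``$y$ is not a witness for $d$'', and each will have at most one witness.

At level $0$, the only witness for $d^+$ is $\min W_d$, if this exists. The only witness for $d^y$ is $0$, provided $y\notin W_d$. At positive levels put
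\[
R(d,y,z)=\{d[y,z']^+:z'<z\}\cup\{d[y,z]^u:u\in\omega\}.
\]
Inductively, all these demands are true exactly when $z$ is least such that $d[y,z]$ is false. Let the demands $d^y[z,\cdot]$ enumerate $R(d,y,z)$. If $u$ codes the finite sequence $(z_0,\dots,z_{y-1})$, let the demands $d^+[u,\cdot]$ enumerate
\[
\{d[y,z]^+:z\in\omega\}\cup\bigcup_{i<y}R(d,i,z_i).
\]
Then $u$ is a witness for $d^+$ exactly when $y$ is the least witness for $d$ and each $z_i$ is the least refutation of $i$. Finally, unwind a given $\Pi_{2b}$ code as above and replace each conjunct $d$ by $d^+$.
\end{proof}

After replacing each demand by infinitely many copies, we may assume that $d[y,z]\geq z$. Then the sets $\{d[y,z]:z\in\omega\}$ are uniformly decidable. In the same way, a c.e.\ set of demands can be replaced by a decidable set of copies.

\begin{lem}\label{tnf}
Let $X$ be metrizable and $\eta$ a countable ordinal. For $i\in\omega$, let $C_i\subseteq X$ be $\bP_{2\beta_i}$, where $1\leq\beta_i\leq\eta$. There are levels $\ell(d)<\eta$, demands $d[y,z]$, continuous functions $g_{d,y}:X\to[0,1]$ for $\ell(d)=0$, and sets $A_i$ of demands of levels below $\beta_i$, with the following property. For each $x\in X$, both choices
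\[
W_d^-(x)=\{y:g_{d,y}(x)=1\},\qquad W_d^+(x)=\{y:g_{d,y}(x)>0\}
\]
give a finitary system in which all demands in $A_i$ are true exactly when $x\in C_i$.
\end{lem}

\begin{proof}
Each demand $d$ will assert that $x$ belongs to a $\bS_{2\ell(d)+1}$ set $U_d$. Let $\beta\geq1$. Every $\bP_{2\beta}$ set is a countable intersection of sets in $\bigcup_{\gamma<\beta}\bS_{2\gamma+1}$. Every $\bS_{2\beta+1}$ set is a \emph{disjoint} countable union of $\bP_{2\beta}$ sets. To see this, write it as $\bigcup_nE_n$ with $E_n\in\bP_{2\beta}$, and split the complement of $\bigcup_{j<n}E_j$ into countably many disjoint $\mathbf\Delta^0_{2\beta}$ sets. Applying these two decompositions repeatedly to the $C_i$ produces countably many demands. Those of positive level have unique witnesses.

At level $0$ the set $U_d$ is open. On it let $u(x)=1/\min(1,\operatorname{dist}(x,X\setminus U_d))$. Put $g_{d,y}(x)=\max(0,\min(1,2-|u(x)-y|))$ on $U_d$, and $g_{d,y}=0$ elsewhere. These functions are continuous. Both sets $W^\pm_d(x)$ are finite, and both are nonempty exactly when $x\in U_d$.
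\end{proof}

\subsection{Trees that test infinitely many levels at once}\label{core}

Fix a finitary system over $L$.

\begin{definition}
Let $A$ be a set of demands, $\gamma\in L$ and $m\in\omega$. Consider the following procedure. It keeps a bound $b$, initially $m$, and works in rounds. In each round, find the greatest level of a demand $d\in A$ with $d\leq b$, considering only levels $\preceq\gamma$ that are strictly below the levels of all earlier rounds. If there is none, stop. Otherwise choose a number $s(d)$ for each $d\in A$ of that level with $d\leq b$. Then raise $b$ to the maximum of $b$ and the numbers chosen.

An \emph{$(A,\gamma,m)$-guess} is the finite function $s$ produced by a run that stops. It is \emph{correct} at a standard level $\beta$ if $s(d)$ is a witness for each $d\in\dom s$ of level $\beta$.
\end{definition}

A large guess at a high level forces many guesses at lower levels. This is what makes the second part of the next lemma work.

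\begin{lem}\label{guess}
Let $\beta$ be standard.
\begin{enumerate}
\item If all demands in $A$ of level $\preceq\beta$ are true, then for each $m$ the number of $(A,\beta,m)$-guesses that are correct at all levels is finite and nonzero.
\item Suppose that $d_0\in A$ is false and has level $\beta$, and let $\gamma\succeq\beta$. Then only finitely many $(A,\gamma,m)$-guesses are correct at all levels $\preceq\beta$, and none is if $m\geq d_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Once a run has reached levels $\preceq\beta$ it must stop, because these levels are well-ordered. Each such round offers only finitely many correct choices. By K\"onig's lemma, there are only finitely many correct ways to finish the run. This proves (1), since in that case a correct choice is always available.

For (2), consider a run that produces such a guess. Let $b$ be the bound after all its rounds of level $\succ\beta$. If $b\geq d_0$, then the next round has level $\beta$ and assigns a value to $d_0$, which cannot be a witness. So $m\leq b<d_0$. The part of the guess above level $\beta$ is therefore a partial function from $\{0,\dots,d_0-1\}$ to itself. There are finitely many of these, and each has finitely many correct completions.
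\end{proof}

\begin{definition}
Given a set $A$ of demands and $c\in L$, we define \emph{nodes}, which are finite sequences of moves. Each node $\nu$ has a \emph{cap} $\gamma_\nu$ and a set $A_\nu$ of \emph{active} demands. For the root these are $c$ and $A$.

A \emph{move} from $\nu$ is a triple $(\gamma,m,s)$ such that $\gamma\prec\gamma_\nu$, the number $m$ exceeds the length of $\nu$, the element $\gamma$ is among the first $m$ in the enumeration of $L$, and $s$ is an $(A_\nu,\gamma,m)$-guess. The resulting node has cap $\gamma$ and active set
\[
A_\nu\cup\{d[s(d),z]:d\in\dom s,\ \ell(d)\succ0,\ z\in\omega\}.
\]
The tree $T(A,c)$ consists of the nodes all of whose guesses are correct at level $0$.
\end{definition}

We code moves by integers. Whether $s$ is a guess can be decided by running the procedure with the values of $s$. So for the system of Lemma \ref{nf} and decidable $A$, the tree $T(A,c)$ is uniformly computable, even if $c$ is nonstandard.

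\begin{lem}\label{rank}
Let $T=T(A,c)$, let $\nu\in T$, and let $\beta$ be standard.
\begin{enumerate}
\item If $\gamma_\nu\preceq\beta$, then $\nu\notin T^{\beta+1}$.
\item If $A_\nu$ contains a false demand of level $\beta$, then $\nu\notin T^{\beta+1}$.
\item If $\gamma_\nu\succeq\beta$ and all demands in $A_\nu$ of level $\prec\beta$ are true, then $\nu\in T^\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part is proved by induction on $\beta$. For (1), every proper extension of $\nu$ has cap below $\beta$, and so lies outside $T^\beta$.

For (2), let $d_0$ be the false demand. It remains active at every $\nu'\supseteq\nu$. Suppose that a move $(\gamma,m,s)$ from such a $\nu'$ leads to a node of $T^\beta$. By (1), $\gamma\succeq\beta$. The guess $s$ is correct at level $0$ by the definition of $T$. It is also correct at the positive levels $\preceq\beta$. Otherwise the new node would have a false active demand of level below $\beta$, and by induction would lie outside $T^\beta$.

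Lemma \ref{guess}(2) now shows that $m<d_0$, and that there are only finitely many such moves from $\nu'$. Since $m$ exceeds the length of $\nu'$, the part of $T^\beta$ extending $\nu$ has bounded height and finite branching. It is therefore finite.

For (3), the zero and limit cases are immediate. Let $\beta=\gamma+1$. For every large $m$, Lemma \ref{guess}(1) gives a move $(\gamma,m,s)$ from $\nu$ with $s$ correct at all levels. The resulting node is in $T$, has cap $\gamma$, and acquires only true demands. By induction it lies in $T^\gamma$. So $\nu\in T^{\gamma+1}$.
\end{proof}

Suppose now that for each $b$ with $0\prec b\preceq c$ we have a set of demands of levels below $b$, and that $A$ is the union of these sets. Let $\rho\in\Omega$ be standard or $\infty$. Assume that for each standard $b\geq\rho$ with $b\preceq c$, the $b$th set contains a false demand. Then
\begin{equation}\label{le}
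|T(A,c)|\leq\rho .
\end{equation}
Indeed, if $\rho\preceq c$ this follows from Lemma \ref{rank}(2) with the $\rho$th set. If $c\prec\rho<\infty$ it follows from Lemma \ref{rank}(1). On the other hand, parts (1) and (3) give
\begin{equation}\label{eq}
|T(A,c)|=c+1\quad\text{if $c$ is standard and all demands in $A$ are true.}
\end{equation}

For Theorem \ref{bold} we need a variant that copies a given tree above a limit level. Let $\eta$ be a countable limit ordinal, let $L=\eta+1$, and assume that all demands have level below $\eta$. Suppose we are given sets of demands $A$ and $B_\tau$, for $\tau\in\omega^{<\omega}$, such that
\[
H=\{\tau:\text{all demands in $B_\tau$ are true}\}
\]
is a tree. Code strings by numbers no smaller than their lengths.

Define $T^*$ in the same way as $T(A\cup B_\emptyset,\eta)$, with one addition. Each node of cap $\eta$ carries a \emph{label} in $\omega^{<\omega}$, and the root has label $\emptyset$. From a node $\nu$ of cap $\eta$ we also allow \emph{free moves} $(\eta,m,s)$. Here $m$ codes a proper extension $\tau$ of the label of $\nu$, and $s$ is an $(A_\nu,\eta,m)$-guess. The new node has cap $\eta$ and label $\tau$. Its active set contains $B_\tau$ in addition to the usual demands.

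\begin{lem}\label{guided}
If $A$ contains a false demand of level $\beta$, then $|T^*|\leq\beta+1$. Otherwise $|T^*|\leq\eta+|H|$, with equality if $H\neq\emptyset$.
\end{lem}

\begin{proof}
In a free move from $\nu$, the number $m$ again exceeds the length of $\nu$, and it determines the new label. So the proofs of Lemma \ref{rank}(1) and (2) apply to $T^*$ for $\beta<\eta$. The proof of (3) applies for $\beta\leq\eta$. This gives the first assertion.

Assume that all demands in $A$ are true. Call a node \emph{good} if all its moves are free, all its guesses are correct at all levels, and its label is in $H$. A good node has cap $\eta$ and only true active demands, so it lies in $(T^*)^\eta$. Any other node of $T^*$ has a cap below $\eta$ or a false active demand. Hence $(T^*)^\eta$ is exactly the set of good nodes.

Let $\nu$ be good, and let $\tau\in H$ properly extend its label. By Lemma \ref{guess}(1), the number of good children of $\nu$ with label $\tau$ is finite and nonzero. It follows that each string labels only finitely many good nodes. By induction on $\alpha$, a good node lies in $(T^*)^{\eta+\alpha}$ exactly when its label lies in $H^\alpha$.
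\end{proof}

\subsection{The main theorems}\label{final}

Everything in this section holds for each of the two ranks.

\begin{prop}\label{trees}
Let $\rho_k\in[1,\ck)\cup\{\infty\}$ for $k\in\omega$, and suppose that ``$\rho_k\leq\alpha$'' is $\Sigma_{2\alpha}$ uniformly in $k$ and $\alpha$. From an index witnessing this, one can compute a sequence of trees $H_j$ with $\sup_j|H_j|=\sup_k\rho_k$. The same procedure works relative to any oracle.
\end{prop}

\begin{proof}
For each $k$ and each $b\succ0$ in $\cL$ we have a $\Pi_{2b}$ code, which expresses $\rho_k>b$ when $b$ is standard. For $c\in\cL$, let $A_{k,c}$ be a decidable set of copies of the demands that Lemma \ref{nf} attaches to these codes for $0\prec b\preceq c$. Let the $H_j$ list the trees $T(A_{k,c},c)$.

By \eqref{le}, $|T(A_{k,c},c)|\leq\rho_k$ for every $c$. If $c$ is standard and $c<\rho_k$, then \eqref{eq} shows that this rank is $c+1$. So the supremum over $c$ is $\rho_k$ when $\rho_k<\infty$.

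If $\rho_k=\infty$, the ranks of these trees are not bounded below $\ck$. Attaching them all to a common root gives a computable tree of rank at least $\ck$. This tree is ill-founded, and hence so is one of the trees $T(A_{k,c},c)$.
\end{proof}

\begin{thm}\label{light}
For $\varphi:\omega\to[1,\ck)\cup\{\infty\}$ the following are equivalent.
\begin{enumerate}
\item There is a computable sequence $(f_n)$ with $|f_n|=\varphi(n)$ for all $n$.
\item $\varphi=\sup_k\psi_k$, where $\psi_k:\omega\to[1,\ck)\cup\{\infty\}$ and ``$\psi_k(n)\leq\alpha$'' is $\Sigma_{2\alpha}$ uniformly in $k$, $n$ and $\alpha$.
\end{enumerate}
The equivalence is uniform, and it holds relative to any oracle.
\end{thm}

\begin{proof}
Given (1), put $\psi_k(n)=|f_n|_{1/(k+1)}$ and use Proposition \ref{upper}. Given (2), apply Proposition \ref{trees} with $\rho_k=\psi_k(n)$. Merge the resulting trees by Lemma \ref{merge}, and apply Proposition \ref{kwmap} or \ref{zmap}.
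\end{proof}

\begin{thm}\label{bold}
Let $X$ be metrizable. A function $\varphi:X\to\Omega$ is realized by a continuous map if and only if it is coherent and is realized by a Borel map. The Borel map may be taken to realize $\varphi$ for either rank. If $\varphi$ has countable range, coherence alone is necessary and sufficient.
\end{thm}

\begin{proof}
Necessity is Corollary \ref{coh}. Suppose that $\varphi$ is coherent and that the Borel map $G$ realizes it for one of the ranks. Apply Propositions \ref{upper} and \ref{trees} relative to a name for $G(x)$, chosen in a Borel way. This gives trees $H_j(x)$, Borel in $x$, with $\varphi(x)=\sup_j|H_j(x)|$.

Choose a countable $\xi\geq1$ such that all the sets $\{x:\tau\in H_j(x)\}$ are $\bP_\xi$. By induction, $\{x:\tau\in H_j(x)^\beta\}$ is $\bP_{\xi+2\beta}$. Put $\eta=\omega^{\xi+1}$. Then the sets $\{x:\tau\in H_j(x)^\eta\}$ are $\bP_{2\eta}$, because $\xi+2\eta=\eta=2\eta$.

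For $1\leq\alpha\leq\eta$, let the sets $C^\alpha_{k,\beta}$ witness coherence at $\alpha$. Apply Lemma \ref{tnf} to all of these countably many sets, and regard the resulting systems as systems over $\eta+1$. Let $A^\alpha_k$ be the union, over $1\leq\beta\leq\alpha$, of the sets of demands that express $x\in C^\alpha_{k,\beta}$. Let $B_{j,\tau}$ express $\tau\in H_j(x)^\eta$. Fix $x$, and use either choice $W^\pm(x)$ of witnesses. We consider two families of trees.

The first family consists of the trees $T(A^\alpha_k,\alpha)$ for $1\leq\alpha<\eta$. If $\varphi(x)\leq\beta\leq\alpha$, then $x\notin C^\alpha_{k,\beta}$. So these trees have rank at most $\varphi(x)$, by \eqref{le}. If $\alpha<\varphi(x)$, then by coherence and \eqref{eq} one of them has rank $\alpha+1$.

The second family consists of the trees $T^*_{j,k}$ built from $A^\eta_k$ and $(B_{j,\tau})_\tau$. We apply Lemma \ref{guided}. If $\varphi(x)\leq\eta$, then $A^\eta_k$ contains a false demand of level below $\varphi(x)$, so $|T^*_{j,k}|\leq\varphi(x)$. If $\varphi(x)>\eta$, then
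\[
|T^*_{j,k}|\leq\eta+|H_j(x)^\eta|=\max(\eta,|H_j(x)|)\leq\varphi(x).
\]
In this case coherence gives a $k$ for which all demands in $A^\eta_k$ are true. For this $k$ we have $|T^*_{j,k}|=|H_j(x)|$ whenever $|H_j(x)|>\eta$.

Thus in all cases $\varphi(x)$ is the supremum of $1$ and the ranks of the trees in the two families. The rank bounds just proved are the same for $W^-(x)$ and $W^+(x)$.

It remains to obtain continuity. In each of these constructions the set of nodes does not depend on $x$; only correctness at level $0$ does. For a node $\nu$, let $w_x(\nu)$ be the minimum of $1$ and the numbers $g_{d,s(d)}(x)$, where $s$ ranges over the guesses in $\nu$ and $d\in\dom s$ has level $0$. Give weight $0$ to strings that are not nodes. Then $w_x$ is a weight that depends continuously on $x$. For $0<\eps<1$, the tree $T_\eps(w_x)$ lies between the trees built from $W^-(x)$ and from $W^+(x)$. Merging these countably many weights by Lemma \ref{merge} gives a continuous family of weights of rank $\varphi(x)$. Now apply Proposition \ref{kwmap} or \ref{zmap}.

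Finally, suppose that $\varphi$ is coherent and has countable range. Its fibers are Borel by Corollary \ref{coh}. Every element of $\Omega$ is the rank of a weight: use \eqref{eq} with $A=\emptyset$ for successors, Lemma \ref{merge} for limits, and the full tree for $\infty$. Choosing one function for each value of $\varphi$ gives a Borel realization.
\end{proof}

\begin{thm}\label{dich}
For $R\subseteq\Omega$ the following are equivalent.
\begin{enumerate}
\item Every function from a metrizable space to $R$ that satisfies the level bounds is realized by a continuous map.
\item $R$ does not contain ordinals $\alpha_0<\alpha_1<\cdots$ together with an element $\rho>\sup_k\alpha_k$.
\end{enumerate}
The lightface version of (1) holds when $R$ is a finite subset of $[1,\ck)\cup\{\infty\}$ and when $R=[1,\omega]$. It fails when $R=[1,\omega+1]$.
\end{thm}

\begin{proof}
The negative assertions are Proposition \ref{counter}. Assume (2), so that $R$ is countable. Let $\alpha_1<\alpha_2<\cdots$ list the elements of $R$ that have finitely many predecessors in $R$. Given $\varphi$, use the level bounds to write $\{\varphi>\alpha_i\}=\bigcup_uE_{i,u}$ with $E_{i,u}\in\bP_{2\alpha_i}$, for each $\alpha_i<\infty$.

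We check coherence at $\alpha$, and may assume that $\{\varphi>\alpha\}$ is nonempty. By (2), $R\cap[1,\alpha]$ is then a finite set $\{\alpha_1,\dots,\alpha_r\}$. For $k=(u_1,\dots,u_r)$ put
\[
C_{k,\beta}=\bigcap_{\alpha_i\leq\beta}E_{i,u_i}.
\]
These sets witness coherence, because $\varphi$ takes its values in $R$. So Theorem \ref{bold} applies.

In the two positive lightface cases, the $E_{i,u}$ are uniformly $\Pi_{2\alpha_i}$. Consider all tuples $k=(u_1,\dots,u_r)$ for which $\alpha_{r+1}$ exists. Let $\psi_k(n)=\alpha_i$ for the least $i\leq r$ with $n\notin E_{i,u_i}$, and let $\psi_k(n)=\alpha_{r+1}$ if there is no such $i$. Then $\varphi=\sup_k\psi_k$, and ``$\psi_k(n)\leq\alpha$'' is uniformly $\Sigma_{2\alpha}$. So Theorem \ref{light} applies.
\end{proof}

We finish by returning to the individual levels. Below, $e$ ranges over indices for computable continuous functions $f_e$. Being such an index is a $\Pi_2$ condition.

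\begin{cor}\label{pairs}
Let $1\leq\alpha<\ck$, and let $\rho>\alpha$ be recursive or $\infty$.
\begin{enumerate}
\item For every $\Pi_{2\alpha+1}$ set $S$ there is a computable sequence $(f_n)$ with $|f_n|=\alpha$ for $n\in S$ and $|f_n|=\rho$ for $n\notin S$.
\item The sets $\{e:|f_e|\leq\alpha\}$ and $\{e:|f_e|=\alpha\}$ are $\Pi_{2\alpha+1}$-complete.
\item For recursive limit $\lambda$, the set $\{e:|f_e|<\lambda\}$ is $\Sigma_\lambda$-complete.
\item For every countable $\beta\geq1$, each $\bS_{2\beta+1}$ set that contains all functions of rank $\beta$ also contains a function of rank $\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem \ref{dich} with $R=\{\alpha,\rho\}$. By Proposition \ref{upper}, ``$|f|\leq\alpha$'' is $\Pi_{2\alpha+1}$ and ``$|f|<\alpha$'' is $\Sigma_{2\alpha}$. Together with (1), this gives (2) and the upper bound in (3).

For hardness in (3), write a $\Sigma_\lambda$ set as $\bigcup_{1\leq\beta<\lambda}S_\beta$ with $S_\beta$ uniformly $\Sigma_{2\beta}$. Let $\psi(n)$ be the least $\beta$ with $n\in S_\beta$, or $\infty$ if there is none. Apply Theorem \ref{light} with every $\psi_k$ equal to $\psi$.

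For (4), take $S\subseteq2^\omega$ that is $\bP_{2\beta+1}$ but not $\bS_{2\beta+1}$. By Theorem \ref{dich}, some continuous $F$ gives rank $\beta$ on $S$ and rank $\infty$ elsewhere. A counterexample to (4) would have preimage $S$ under $F$.
\end{proof}

For the Kechris--Woodin rank, part (3) and the first half of (2) are the main results of \cite{W14}. For the Zalcwasser rank, the case $\beta=1$ of (4) is due to Ki \cite{Ki}.

\begin{cor}
There are continuous maps $\Phi:C[0,1]\to C(\T)$ and $\Psi:C(\T)\to C[0,1]$ such that $|\Phi(f)|_Z=|f|_{KW}$ and $|\Psi(g)|_{KW}=|g|_Z$ for all $f$ and $g$.
\end{cor}

\begin{proof}
Each rank is realized by the identity map on its own space, and so is coherent. Apply Theorem \ref{bold} for the other rank.
\end{proof}

\begin{thebibliography}{GMS13}

\bibitem[AK87]{AK} M. Ajtai and A. S. Kechris, \emph{The set of continuous functions with everywhere convergent Fourier series}, Trans. Amer. Math. Soc. \textbf{302} (1987), 207--221.

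\bibitem[AK00]{AshK} C. J. Ash and J. Knight, \emph{Computable structures and the hyperarithmetical hierarchy}, North-Holland, 2000.

\bibitem[CM83]{CM} D. Cenzer and R. D. Mauldin, \emph{On the Borel class of the derived set operator. II}, Bull. Soc. Math. France \textbf{111} (1983), 367--372.

\bibitem[CR04]{CR} D. Cenzer and J. B. Remmel, \emph{Index sets for computable differential equations}, Math. Log. Q. \textbf{50} (2004), 329--344.

\bibitem[GMS13]{GMS} N. Greenberg, A. Montalb\'an and T. A. Slaman, \emph{Relative to any non-hyperarithmetic set}, J. Math. Log. \textbf{13} (2013); arXiv:1110.1907.

\bibitem[Har68]{Har} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.

\bibitem[HT20]{HT} M. Harrison-Trainor, \emph{An introduction to the Scott complexity of countable structures and a survey of recent results}, arXiv:2011.03923.

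\bibitem[KW86]{KW} A. S. Kechris and W. H. Woodin, \emph{Ranks of differentiable functions}, Mathematika \textbf{33} (1986), 252--278.

\bibitem[Ki96]{Ki} H. Ki, \emph{On the set of all continuous functions with uniformly convergent Fourier series}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3507--3514.

\bibitem[KLS26]{KLS} B. K\"oksal, M. Lichman and S. Solecki, \emph{Idealistic equivalence relations and the Lusin derivative}, arXiv:2609.21305.

\bibitem[Lem87]{Lempp} S. Lempp, \emph{Hyperarithmetical index sets in recursion theory}, Trans. Amer. Math. Soc. \textbf{303} (1987), 559--583.

\bibitem[Spe61]{Sp} C. Spector, \emph{Inductively defined sets of natural numbers}, Infinitistic Methods, Pergamon, 1961, 97--102.

\bibitem[Wes14]{W14} L. B. Westrick, \emph{A lightface analysis of the differentiability rank}, J. Symb. Log. \textbf{79} (2014), 240--265; arXiv:1302.2975.

\bibitem[Wes20]{W20} L. B. Westrick, \emph{An effective analysis of the Denjoy rank}, Notre Dame J. Form. Log. \textbf{61} (2020); arXiv:1711.00154.

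\bibitem[Zyg59]{Zyg} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
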